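\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\KK}{{\mathscr K}}
\newcommand{\BB}{{\mathscr B}}
\newcommand{\Af}{{\mathscr A}}
\newcommand{\Sf}{{\mathscr S}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Mb}{{\boldsymbol M}}
\newcommand{\Nb}{{\boldsymbol N}}
\newcommand{\Rg}{{\mathfrak R}}
\newcommand{\Mg}{{\mathfrak M}}
\newcommand{\Lg}{{\mathfrak L}}
\newcommand{\Bg}{{\mathfrak B}}
\newcommand{\Pg}{{\mathfrak P}}
\newcommand{\Loc}{{\sf Loc}}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

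\title{The split property in curved spacetime without nuclearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spacetime deformation carries the split property of a locally covariant quantum field theory between spacetimes with diffeomorphic Cauchy surfaces. In the initial spacetime the property has to be assumed, or deduced from a nuclearity condition. We show that for massive theories it follows instead from the response of the vacuum to metric perturbations. A gapped Reeh--Schlieder ground state on an ultrastatic spacetime with a cylindrical end has a split inclusion, provided that compactly supported perturbations are implemented by local unitaries, with a continuity that is uniform along the end. Given local quasi-equivalence, such states yield the split property for all regular Cauchy pairs in all connected globally hyperbolic spacetimes, in any dimension. We also remove the requirement that the Cauchy surfaces be diffeomorphic. Finally, we construct a theory in which balls are split but hollow balls have positive splitting distance, settling a question left open by Fewster.
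\end{abstract}

\section{Introduction}

Two laboratories at spacelike separation should be able to prepare their states independently. In algebraic quantum field theory (QFT) this is guaranteed by the \emph{split property}: if a region $O_1$ lies well inside $O_2$, there is a type I factor between the local von Neumann algebras $\Rg(O_1)\subset\Rg(O_2)$~\cite{DL}. The property does not follow from locality and the spectrum condition, even with a mass gap, as infinitely many free fields of equal mass show. It was proved for free fields by Buchholz~\cite{Buc} and for general Minkowski theories in~\cite{BW,BDF} under \emph{nuclearity} conditions, which bound the number of localized states of given energy. Nuclearity remains the standard route to it; see \cite{Few16} and~\cite[\S5.4]{Rej}.

In curved spacetime, following work on linear fields~\cite{Ver,DH}, Fewster~\cite{Few} proved a general result for locally covariant theories~\cite{BFV}. Suppose that the states of the theory are locally quasi-equivalent and that one of them is split for all regular Cauchy pairs of a spacetime $\Nb$. Then the same holds in every spacetime whose Cauchy surfaces are oriented-diffeomorphic to those of $\Nb$ \cite[Thms 3.4 and 3.7]{Few}. The hypothesis is met by assuming nuclearity in an ultrastatic spacetime of each spatial topology. Lechner and Sanders~\cite{LS} transport modular nuclearity in a similar way. In both cases the phase space property is an input.

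Our main result derives the split property from dynamical assumptions. Let $S$ and $T$ be nested regions of a Cauchy surface, and let $K$ be a compact manifold with boundary lying between them. Attach a half-infinite cylinder to $\partial K$ and form the ultrastatic spacetime. We call a ground state there a \emph{stable vacuum} if it has a spectral gap and the Reeh--Schlieder property, and if compactly supported metric perturbations of the cylinder are implemented by local unitaries which move the vacuum only slightly when the perturbation is small, wherever it is placed. The last requirement is an integrated form of the existence of a stress-energy tensor. Theorem~\ref{thm:main} shows, under local quasi-equivalence, that \emph{every state of the theory is split for $(S,T)$ if one such stable vacuum exists}. No nuclearity, compactness or distal split condition is assumed. The theorem also contains \cite[Thm 3.7]{Few} in a stronger form: a single split pair that can be embedded between $S$ and $T$ suffices, whatever the topology of the spacetime it comes from. The new criterion is not a weakening of nuclearity, since it needs a gap and local implementers.

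The idea is to stretch the cylinder. Each stretch pushes the exterior region further from $K$, and in the limit the two are uncorrelated. The difficulty is to show that the limit state is normal. The $k$th stretch may be performed at a distance of order $k$ from both regions, and the gap then makes its effect on them summable in norm, as long as the stretched and unstretched vacua have an overlap bounded away from zero. Proposition~\ref{prop:overlap} supplies that bound.

The closest precedent is the theorem of Morinelli, Tanimoto and Weiner~\cite{MTW} that diffeomorphism covariant nets on the circle are split. From it we take the strategy of reaching the product state by moving one algebra with a locally implemented symmetry. Their proof uses the Virasoro algebra, and they show that the analogous statement fails for conformal nets on two-dimensional Minkowski space. For spin chains, Matsui~\cite{Mat} deduced the split property from a gap using Hastings' area law~\cite{Has}; that argument uses bounded interactions and finite-dimensional sites, neither of which is available here. Our Lemma~\ref{lem:gap} adapts the lattice principle that local perturbations perturb a gapped ground state locally~\cite{BMNS}, in the form developed in~\cite{HMNS,DS}.

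Section~\ref{sect:prelim} fixes the framework and defines stable vacua. Section~\ref{sect:main} proves the main results. Section~\ref{sect:examples} verifies the hypotheses for the massive Klein--Gordon field, and shows that splitting for balls does not imply splitting for regions of other topologies.

\section{Preliminaries}\label{sect:prelim}

\subsection{Locally covariant theories and regular Cauchy pairs}

We use the framework of~\cite{Few}. The category $\Loc$ consists of oriented, time-oriented globally hyperbolic spacetimes of dimension $n\ge2$ with finitely many components. Its morphisms are isometric embeddings that preserve both orientations and have causally convex image. A morphism is \emph{Cauchy} if its image contains a Cauchy surface. A \emph{locally covariant QFT} is a functor $\Af$ from $\Loc$ to unital $C^*$-algebras and unital injective $*$-homomorphisms, such that algebras of causally disjoint regions commute and Cauchy morphisms are sent to isomorphisms.

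Open subsets of Cauchy surfaces will always have finitely many components, and $U\Subset V$ means that $\overline U$ is a compact subset of $V$. For $U$ open in a smooth spacelike Cauchy surface of $\Mb$, let $\Af(\Mb;U)\subset\Af(\Mb)$ be the image of the algebra of the Cauchy development $D_\Mb(U)$. A Cauchy morphism $\psi:\Mb\to\Nb$ carries $\Af(\Mb;U)$ onto $\Af(\Nb;\psi(U))$.

A \emph{regular Cauchy pair} $(S,T)$ consists of nonempty, open, relatively compact subsets $S\Subset T$ of such a surface, with $\overline T$ not the whole surface. A state with GNS representation $\pi$ is \emph{split for $(S,T)$} if a type I factor lies between $\pi(\Af(\Mb;S))''$ and $\pi(\Af(\Mb;T))''$.

A \emph{theory with states} $(\Af,\Sf)$ has, in addition, convex sets $\Sf(\Mb)$ of states, closed under $\omega\mapsto\omega(B^*\,\cdot\,B)/\omega(B^*B)$ for $B\in\Af(\Mb)$. They obey $\Af(\psi)^*\Sf(\Nb)\subset\Sf(\Mb)$ for $\psi:\Mb\to\Nb$, with equality if $\psi$ is Cauchy. The theory obeys \emph{local quasi-equivalence} if the GNS representations of any two states in $\Sf(\Mb)$ are quasi-equivalent on the algebra of each relatively compact causally convex region. This includes $\Af(\Mb;U)$ for relatively compact $U$, because the part of $D_\Mb(U)$ in a bounded time slab is relatively compact and has the same algebra.

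We record the deformation argument of \cite[Thms 3.4 and 3.16]{Few} as a statement about algebras.

\begin{lemma}\label{lem:deform}
Let $f:\Sigma_\Nb\to\Sigma_\Mb$ be an orientation-preserving diffeomorphism between smooth spacelike Cauchy surfaces of $\Nb$ and $\Mb$. Let $S_0,T_0\subset\Sigma_\Nb$ and $S,T\subset\Sigma_\Mb$ be open and relatively compact, with $S\Subset f(S_0)$ and $f(T_0)\Subset T$. Then a chain of Cauchy morphisms induces an isomorphism $\nu:\Af(\Mb)\to\Af(\Nb)$ with
\[
\nu(\Af(\Mb;S))\subset\Af(\Nb;S_0),\qquad \Af(\Nb;T_0)\subset\nu(\Af(\Mb;T)).
\]
\end{lemma}
\begin{proof}
By \cite[Prop.~2.1]{Few}, we may realize both spacetimes on $\RR\times\Sigma$, with Cauchy surfaces of constant $t$, so that the given surfaces lie at $t=0$ and $f$ is the identity. For each $\delta>0$, the construction in \cite[Prop.~2.2]{Few} gives a metric $g$ with the same Cauchy surfaces, equal to $g_\Mb$ for $t<-\delta$ and to $g_\Nb$ for $t>\delta$. Its causal vectors are $g_\Mb$-causal for $t\le0$ and $g_\Nb$-causal for $t\ge0$. Let $\nu$ be the resulting isomorphism.

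Choose $S\Subset S_1\Subset S_2\Subset S_3\Subset S_0$. For small $\delta$, each of the sets
\[
\{0\}\times S,\quad \{-2\delta\}\times S_1,\quad \{0\}\times S_2,\quad \{2\delta\}\times S_3,\quad \{0\}\times S_0
\]
lies in the Cauchy development of the next, with respect to $g_\Mb$ in the first two steps and $g_\Nb$ in the last two \cite[Lem.~2.5]{Few}. The middle two steps then hold for $g$ as well, and isotony gives the first inclusion. The second follows in the same way, going from $\Nb$ to $\Mb$ and decreasing $\delta$ if necessary.
\end{proof}

\subsection{Cylindrical spacetimes}

A \emph{core} is a compact oriented $(n-1)$-manifold $K$, each component of which has nonempty boundary. Put $Y=\partial K$ and $\Sigma=K\cup_Y([0,\infty)\times Y)$. Let $x$ be the coordinate on $[0,\infty)$, extended by zero on $K$. A \emph{cylindrical spacetime over $K$} is a spacetime $\Nb$ with manifold $\RR\times\Sigma$ and metric $g_\Nb=dt^2-h$, where the Riemannian metric $h$ is a product $dx^2+h_Y$ for $x>0$.

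For an open interval $I$ meeting $[0,\infty)$, set
\[
\Ac(I)=\Af(\Nb;\{0\}\times x^{-1}(I)),\qquad \Ac_0=\bigcup_{b>0}\Ac(-\infty,b),
\]
and let $I^r$ be $I$ enlarged by $r$ at each end. Algebras of disjoint intervals commute. As $|dx/dt|\le1$ on causal curves, the time translation automorphisms obey $\alpha_t(\Ac(I))\subset\Ac(I^{|t|})$.

A metric $g$ on $\RR\times\Sigma$ is \emph{radial} if it equals $g_\Nb$ over $K$ and
\[
g=dt^2-(\rho\,dx+v\,dt)^2-h_Y\qquad(x>0).
\]
Here $\rho>0$ and $v$ are smooth functions of $(t,x)$, with $(\rho,v)=(1,0)$ for $x$ outside a compact subset of $(0,\infty)$, and $\partial_t\rho=v=0$ for large $|t|$. On causal curves $dx/dt$ is bounded, so the surfaces of constant $t$ are Cauchy. At early and late times $g$ agrees with ultrastatic spacetimes $\Nb_-$ and $\Nb_+$. The Cauchy inclusions
\begin{equation}\label{eq:chain}
\Nb_-\longleftarrow P\longrightarrow(\RR\times\Sigma,g)\longleftarrow F\longrightarrow\Nb_+
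\end{equation}
of $P=\{t<t_-\}$ and $F=\{t>t_+\}$ induce an isomorphism $\ev[g]:\Af(\Nb_-)\to\Af(\Nb_+)$. Functoriality gives the following rules.
\begin{itemize}
\item[(E1)] $P$ may be replaced by any larger open set on which $g$ agrees with the metric of $\Nb_-$ and which is a past set for both. The same holds for $F$, with future sets.
\item[(E2)] If $g$ consists of the time-dependent part of $g_1$, then an ultrastatic slab, then the time-dependent part of $g_2$, then $\ev[g]=\ev[g_2]\circ\ev[g_1]$.
\item[(E3)] If $g$ and $\Phi^*g$ are radial, where the diffeomorphism $\Phi$ preserves $t$, is the identity at early times and equals $\id\times k$ at late times, then $\ev[g]=\Af(\id\times k)\circ\ev[\Phi^*g]$.
\end{itemize}
A \emph{radial perturbation} is a radial metric for which $g-g_\Nb$ has compact support. Then $\ev[g]$ is an automorphism of $\Af(\Nb)$; up to inversion it is the relative Cauchy evolution of~\cite{BFV}. We write $g^y$ for the translate of such a perturbation by $y\ge0$ in the $x$ direction.

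\subsection{Stable vacua}

Let $\omega$ be a state on $\Af(\Nb)$ with GNS triple $(\HH,\pi,\Omega)$, and put $\Rg(I)=\pi(\Ac(I))''$. A unitary $V$ \emph{implements} an automorphism $\sigma$ if $V\pi(A)V^*=\pi(\sigma A)$ for all $A\in\Ac_0$.

\begin{definition}\label{def:stable}
A time-translation invariant state $\omega$ on a cylindrical spacetime is a \emph{stable vacuum} if the following hold.
\begin{itemize}
\item[(i)] The time translations are given by $e^{itH}$, where $\ker H=\CC\Omega$ and the spectrum of $H$ lies in $\{0\}\cup[m,\infty)$ for some $m>0$.
\item[(ii)] $\Omega$ is cyclic for $\Rg(I)$ for every nonempty open interval $I\subset(0,\infty)$.
\item[(iii)] If $g$ is a radial perturbation and $g-g_\Nb$ is supported in $D_\Nb(\{0\}\times x^{-1}(I))$, then $\ev[g]$ is implemented by a unitary $V[g]\in\Rg(I)$.
\item[(iv)] If $g_s$ $(0\le s\le1)$ is a smooth family of radial perturbations, equal to $g_\Nb$ outside a common compact set and with $g_0=g_\Nb$, then
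\[
\lim_{s\to0}\ \inf_{y\ge0}\ |\ip{\Omega}{V[g_s^y]\Omega}|=1.
\]
\end{itemize}
\end{definition}

Condition (ii) follows from (i) and the timelike tube criterion assumed in \cite[\S4]{Few}. Condition (iii) says that the perturbation has a local scattering operator. Condition (iv) says that a weak perturbation is unlikely to excite the vacuum.

We also write $\omega$ and $\alpha_t$ for the vector state of $\Omega$ and for conjugation by $e^{itH}$ on $\BB(\HH)$. Under (i), Fredenhagen's cluster theorem~\cite{Fre} states that bounded operators with $[\alpha_t(A),B]=0$ for $|t|\le r$ obey
\begin{equation}\label{eq:cluster}
|\omega(AB)-\omega(A)\omega(B)|\le e^{-mr}\|A\|\,\|B\|.
\end{equation}
If $B\in\pi(\Ac_0)'$, letting $r\to\infty$ and using (ii) gives $B\Omega=\omega(B)\Omega$, so $B$ is a scalar. Thus $\pi(\Ac_0)$ is irreducible, and implementers are unique up to a phase.

\section{Main Results}\label{sect:main}

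Until Section~\ref{sect:general}, $\Af$ is any locally covariant QFT and $\omega$ is a stable vacuum on a cylindrical spacetime $\Nb$. Local quasi-equivalence is not yet needed.

\subsection{Stretching the cylinder}

A \emph{profile of duration $\delta$} is a smooth function $\theta:\RR\to[0,1]$ that passes from $0$ to $1$ and whose derivative has support in $(-\delta,\delta)$. Fix a nondecreasing profile $\chi$ with $\chi'$ supported in $[-\frac12,\frac12]$, and a number $s\in(0,1]$ to be chosen later. For $a\ge3$, the map
\[
f_a(x)=x+s\chi(x-a)
\]
defines a diffeomorphism of $\Sigma$. Let $g_{a,\theta}$ be the radial metric with $\rho=1+s\theta(t)\chi'(x-a)$ and $v=0$. It has $\Nb_-=\Nb$, and $\id\times f_a:\Nb_+\to\Nb$ is an isomorphism. We obtain automorphisms of $\Af(\Nb)$,
\[
\sigma_{a,\theta}=\Af(\id\times f_a)\circ\ev[g_{a,\theta}],\qquad \sigma_a=\sigma_{a,\chi},
\]
which insert a length $s$ of cylinder near $x=a$. By covariance, $\alpha_t\sigma_a\alpha_{-t}=\sigma_{a,\chi(\cdot-t)}$.

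\begin{lemma}\label{lem:stretch}
Let $\theta$ and $\tilde\theta$ be profiles of duration $\delta$.
\begin{itemize}
\item[(a)] $\sigma_a$ is the identity on $\Ac(-\infty,a-1)$.
\item[(b)] $\sigma_{a,\theta}(\Ac(I))\subset\Ac(f_a(I^{4\delta}))$ and $\Ac(f_a(I))\subset\sigma_{a,\theta}(\Ac(I^{4\delta}))$. In particular, $\sigma_a^{\pm1}(\Ac(I))\subset\Ac(I^5)$.
\item[(c)] If $a\le b$ and $\delta\ge1$, then $\sigma_{b,\tilde\theta}^{-1}\sigma_{a,\theta}$ is implemented by a unitary in $\Rg(a-\delta-3,b+\delta+3)$.
\item[(d)] Given $\eta>0$, one can choose $s$ so that, for every $a\ge3$, $\sigma_{a+1}^{-1}\sigma_a$ has an implementer $w_a$ with $\|w_a\Omega-\Omega\|\le\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\rho\ge1$, causal curves obey $|dx/dt|\le1$ in each of $\Nb$, $(\RR\times\Sigma,g_{a,\theta})$ and $\Nb_+$.

(a) By (E1) we may use $P=\{t<-\frac12\}\cup\{x+t<a-1\}$ and $F=\{t>\frac12\}\cup\{x-t<a-1\}$. Both contain the causally convex set $O=\{x+|t|<a-1\}$, on which $\id\times f_a$ and all the maps in~\eqref{eq:chain} are the identity. So $\sigma_a$ fixes the algebra of $O$. This is $\Ac(-\infty,a-1)$, because $O\cap\{t=0\}$ is a Cauchy surface of $O$.

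(b) Pass from time $0$ to $-\delta$ in $\Nb$, from $-\delta$ to $\delta$ in $g_{a,\theta}$, and from $\delta$ to $0$ in $\Nb_+$. By isotony, the localization interval grows by at most $\delta+2\delta+\delta$ at each end. The same holds in the reverse direction. For the last claim take $\delta=1$ and use $|f_a(x)-x|\le1$.

(c) The increasing diffeomorphism $k=f_b^{-1}\circ f_a$ is the identity outside $J=[a-\frac12,b+\frac12]$. Set
\[
\Phi(t,x)=\bigl(t,(1-\chi(t))x+\chi(t)k(x)\bigr),\qquad g_1=g_{a,\theta},\qquad g_2=\Phi^*g_{b,\tilde\theta}.
\]
Both $g_1$ and $g_2$ are radial. They equal $g_\Nb$ if $t\le-\delta$ or $x\notin J$, and equal $dt^2-f_a^*h$ if $t\ge\delta$. By (E3), $\sigma_{b,\tilde\theta}=\Af(\id\times f_a)\circ\ev[g_2]$. Let $\hat g_j$ agree with $g_j$ for $t\le\delta$, and let it have $v=0$ and $\rho=1+s(1-\chi(t-\delta-1))\chi'(x-a)$ thereafter. Then (E2) gives
\[
\sigma_{b,\tilde\theta}^{-1}\sigma_{a,\theta}=\ev[g_2]^{-1}\ev[g_1]=\ev[\hat g_2]^{-1}\ev[\hat g_1].
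\]
Each $\hat g_j-g_\Nb$ is supported where $-\delta\le t\le\delta+\frac32$ and $x\in J$. By (iii), $V[\hat g_2]^*V[\hat g_1]$ is the required unitary.

(d) Take $b=a+1$, $\theta=\tilde\theta=\chi$ and $\delta=1$ in (c). The $\hat g_j$ are then translates of those for $a=3$, which depend smoothly on $s$ and reduce to $g_\Nb$ at $s=0$. Apply (iv) and adjust the phases.
\end{proof}

\subsection{Consequences of the gap}

Put $\kappa(r)=4/(mr)^2$, and note that $e^{-mr}\le\kappa(r)$.

\begin{lemma}\label{lem:gap}
Let $w$ be a unitary, $\Bg$ a von Neumann algebra and $X$ an operator with $\|X\|\le1$. Suppose that, for $|t|\le r$, one has $w^*\alpha_t(w)\in\Bg$ and $X\in\alpha_t(\Bg)'$. Put $\psi=w^*\Omega$ and $\lambda=|\ip{\Omega}{\psi}|$. Then
\begin{align}
|\ip{\Omega}{\psi}\ip{\psi}{X\Omega}-\lambda^2\omega(X)|&\le3\kappa(r),\label{eq:gap1}\\
\lambda^2\,|\ip{\psi}{X\psi}-\omega(X)|&\le5\kappa(r).\label{eq:gap2}
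\end{align}
\end{lemma}
\begin{proof}
The probability density $p(t)=r^{-1}\max(0,1-|t|/r)$ has Fourier transform $\hat p(E)=4\sin^2(Er/2)/(Er)^2$. The operator $Z=\int p(t)\,w^*\alpha_t(w)\,dt$ is a contraction in $\Bg$, and $Z\Omega=w^*\hat p(H)w\Omega$. By (i),
\[
\|Z\Omega-\xi\|\le\kappa(r),\qquad\text{where }\xi=\ip{\psi}{\Omega}\psi.
\]
Write $\approx_j$ for equality up to an error of at most $j\kappa(r)$. Applying~\eqref{eq:cluster} to $Z^*$ and to $Z^*Z$ gives
\begin{align*}
\ip{\xi}{X\Omega}&\approx_1\omega(Z^*X)\approx_1\omega(Z^*)\omega(X)\approx_1\lambda^2\omega(X),\\
\ip{\xi}{X\xi}&\approx_2\omega(Z^*ZX)\approx_1\omega(Z^*Z)\omega(X)\approx_2\lambda^2\omega(X).\qedhere
\end{align*}
\end{proof}

The automorphism $\sigma_a$ moves an infinite part of the cylinder, so Definition~\ref{def:stable} does not directly provide an implementer. We obtain one as an infinite product of the $w_b$. The point is that their errors do not accumulate.

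\begin{proposition}\label{prop:overlap}
There is $s\in(0,1]$ such that, for every integer $a\ge3$, $\sigma_a$ is implemented by a unitary $u_a$ with $|\omega(u_a)|\ge9/10$. Moreover,
\begin{equation}\label{eq:ulocal}
u_a^*\alpha_t(u_a)\in\Rg(a-|t|-4,a+|t|+4),\qquad u_b^*u_a\in\Rg(a-4,b+4)\quad(a\le b).
\end{equation}
\end{proposition}
\begin{proof}
Choose an integer $r$ with $3\kappa(r)\le1/20$. Put $\ell=2r+30$ and $\eta=1/(80\ell)$, and fix $s$ by Lemma~\ref{lem:stretch}(d). For integers $3\le a<b$, the unitary
\[
w_{a,b}=w_{b-1}\cdots w_{a+1}w_a\in\Rg(a-4,b+4)
\]
implements $\sigma_b^{-1}\sigma_a$. By Lemma~\ref{lem:stretch}(b), conjugation by $w_{a,b}^{\pm1}$ maps $\Rg(I)$ into $\Rg(I^{10})$, however large $b-a$ is. Fix $a$ and put $\lambda_b=|\omega(w_{a,b})|$. The triangle inequality gives
\begin{equation}\label{eq:steps}
\|w_{a,b}^{\pm1}\Omega-\Omega\|\le(b-a)\eta,\qquad|\lambda_{b+1}-\lambda_b|\le\eta.
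\end{equation}
In particular $\lambda_b\ge39/40$ for $b\le a+2\ell$. We claim that
\begin{equation}\label{eq:cubic}
\lambda_b-\lambda_b^3\le1/10\qquad(b>a+2\ell).
\end{equation}

Write $w=w_{a,b}$. By Lemma~\ref{lem:stretch}(c) with $\delta=|t|+1$, the automorphism $\gamma_{a,t}=\sigma_a^{-1}\alpha_t\sigma_a\alpha_{-t}$ has an implementer $c_a(t)\in\Rg(a-|t|-4,a+|t|+4)$. Now $w^*\alpha_t(w)$ implements
\[
\sigma_a^{-1}\sigma_b\,\alpha_t\,\sigma_b^{-1}\sigma_a\,\alpha_{-t}
=(\sigma_a^{-1}\sigma_b)\,\gamma_{b,t}^{-1}\,(\sigma_b^{-1}\sigma_a)\,\gamma_{a,t},
\]
so it equals $w^*c_b(t)^*w\,c_a(t)$ up to a phase. For $|t|\le r$ it therefore belongs to
\[
\Bg=\Rg(a-r-14,a+r+14)\vee\Rg(b-r-14,b+r+14).
\]
Next, put $a'=a+\ell$ and $b'=b-\ell$, so that $w=w_{b',b}w_{a',b'}w_{a,a'}$. Then
\[
w^*=X\,w_{a,a'}^*w_{b',b}^*,\qquad\text{where } X=w_{a,a'}^*w_{a',b'}^*w_{a,a'}\in\Rg(a'-14,b'+14).
\]
By the choice of $\ell$, $X$ commutes with $\alpha_t(\Bg)$ for $|t|\le r$. By~\eqref{eq:steps}, $\psi=w^*\Omega$ obeys $\|\psi-X\Omega\|\le2\ell\eta$. Inequality~\eqref{eq:gap1} now gives
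\[
\lambda_b(1-2\ell\eta)\le\lambda_b^2(\lambda_b+2\ell\eta)+3\kappa(r).
\]
Hence $\lambda_b-\lambda_b^3\le4\ell\eta+3\kappa(r)\le1/10$, as claimed.

Inequality~\eqref{eq:cubic} excludes $\lambda_b\in[1/2,9/10]$. The sequence $\lambda_b$ starts above this interval, and its steps are too small to cross it. Thus $\lambda_b>9/10$ for all $b$.

Let $W$ be a weak limit point of $w_{a,b}$ as $b\to\infty$. Then $\|W\|\le1$ and $|\omega(W)|\ge9/10$. If $A\in\Ac_0$, then $\sigma_b$ fixes $\sigma_aA$ for large $b$, by Lemma~\ref{lem:stretch}(a,b). Therefore $W\pi(A)=\pi(\sigma_aA)W$. As $\sigma_a(\Ac_0)=\Ac_0$ and $\pi(\Ac_0)$ is irreducible, $W^*W$ and $WW^*$ are scalars. So $u_a=W/\|W\|$ is the required unitary. Uniqueness of implementers gives~\eqref{eq:ulocal}.
\end{proof}

\subsection{The split property for stable vacua}

Put $\Mg=\Rg(-\infty,2)$ and $\Lg=\Rg(-\infty,8)'$. We work with the full commutant $\Lg$, so that no duality assumption is needed.

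\begin{proposition}\label{prop:product}
There is a normal state $\varphi$ on $\Mg\vee\Lg$ with $\varphi(AB)=\omega(A)\varphi(B)$ for all $A\in\Mg$ and $B\in\Lg$.
\end{proposition}
\begin{proof}
Every $u_a$ commutes with $\Mg$, by Lemma~\ref{lem:stretch}(a). Put $u=u_3$. We first show that
\begin{equation}\label{eq:grow}
u\,\Rg(-\infty,b)\,u^*\supset\Rg(-\infty,b+s/2)\qquad(b\ge8).
\end{equation}
Let $\theta$ be a profile of duration $s/8$, and hence also of duration $1$. By Lemma~\ref{lem:stretch}(c), $\sigma_3^{-1}\sigma_{3,\theta}$ has an implementer $z\in\Rg(-\infty,7)$. The left-hand side of~\eqref{eq:grow} is unchanged if $u$ is replaced by $uz$, which implements $\sigma_{3,\theta}$. Lemma~\ref{lem:stretch}(b), with $\delta=s/8$ and $I=(-\infty,b-s/2)$, now gives~\eqref{eq:grow}.

Put $b_k=8+ks/2$. Iterating~\eqref{eq:grow} and taking commutants, we find $u^k\Lg u^{-k}\subset\Rg(-\infty,b_k)'$. Define normal states on $\Mg\vee\Lg$ by
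\[
\varphi_k(X)=\omega(X_k),\qquad X_k=u^kXu^{-k}\in\Mg\vee\Rg(-\infty,b_k)'.
\]
Take $a=\lfloor ks/4\rfloor$ and $r=ks/10$. For all sufficiently large $k$,
\begin{equation}\label{eq:window}
(a-2r-4,a+2r+4)\subset(2,b_k).
\end{equation}
The unitary $u_a^*u$ commutes with $\Mg$ and, by~\eqref{eq:ulocal}, lies in $\Rg(-\infty,b_k)$. It therefore commutes with $X_k$, and
\[
\varphi_{k+1}(X)=\omega(uX_ku^*)=\ip{u_a^*\Omega}{X_ku_a^*\Omega}.
\]
Moreover $X_k$ commutes with $\Rg(2,b_k)$. By~\eqref{eq:ulocal} and~\eqref{eq:window}, Lemma~\ref{lem:gap} applies to $X_k$ with $w=u_a$ and $\Bg=\Rg(a-r-4,a+r+4)$. Since $|\omega(u_a)|\ge9/10$, inequality~\eqref{eq:gap2} gives
\[
\|\varphi_{k+1}-\varphi_k\|\le7\kappa(ks/10)
\]
for large $k$. The right-hand side is summable, so $\varphi_k$ converges in norm to a state $\varphi$, which is therefore normal.

Finally, let $A\in\Mg$ and $B\in\Lg$. Then $A_k=A$, and $B_k$ commutes with $\alpha_t(A)$ for $|t|\le b_k-2$. By~\eqref{eq:cluster}, $\varphi_k(AB)-\omega(A)\varphi_k(B)\to0$.
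\end{proof}

The passage from a normal product state to a type I factor goes back to~\cite{Buc}. We include an argument that needs neither faithfulness of $\varphi$ nor factoriality of the algebras.

\begin{theorem}\label{thm:vacuum}
A stable vacuum is split for the regular Cauchy pair $(\{x<1\},\{x<9\})$ in the surface $t=0$.
\end{theorem}
\begin{proof}
Put $\Mg_0=\Rg(-\infty,1)$ and $\Lg_0=\Rg(-\infty,9)'$, so that $\alpha_t(\Mg_0)\subset\Mg$ and $\alpha_t(\Lg_0)\subset\Lg$ for $|t|\le1$. Applying (ii) to the intervals $(0,1)$, $(2,8)$ and $(9,10)$ shows that $\Omega$ is cyclic and separating for $\Mg_0$, $\Lg_0$, $\Mg_0\vee\Lg_0$ and $\Mg\vee\Lg$. In particular, $\varphi$ is the state of some vector $\xi$ \cite[Thm 7.2.3]{KR}.

Consider two representations of the algebraic tensor product $\Mg\odot\Lg$: the representation $\pi_1(A\otimes B)=AB$ on $\HH_1=\HH$, and $\pi_2(A\otimes B)=A\otimes B$ on $\HH_2=\HH\otimes\HH$. The groups $U_1(t)=e^{itH}$ and $U_2(t)=e^{itH}\otimes e^{itH}$ have positive generators. Their invariant vectors are the multiples of $\Omega_1=\Omega$ and $\Omega_2=\Omega\otimes\Omega$, and these two vectors are cyclic for $\Mg_0\odot\Lg_0$. The vectors $\xi$ and $\Omega\otimes\xi$ induce the same state on $\Mg\odot\Lg$, so there is a nonzero intertwiner $Q:\HH_1\to\HH_2$.

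Let $\mathscr Z\subset\HH_2$ be the orthogonal complement of the ranges of all intertwiners $\HH_1\to\HH_2$ for the smaller algebra $\Mg_0\odot\Lg_0$. For $|t|\le1$, $U_2(t)QU_1(-t)$ is such an intertwiner. Hence $\ip{\zeta}{U_2(t)Q\phi}=0$ for $\zeta\in\mathscr Z$, $\phi\in\HH_1$ and $|t|\le1$. This function of $t$ is the boundary value of a bounded analytic function in the upper half-plane, so it vanishes identically. Its mean over $t$ is $\ip{\zeta}{\Omega_2}\ip{Q^*\Omega_2}{\phi}$, and $Q^*\Omega_2\ne0$ because $\Omega_2$ is cyclic. Thus $\mathscr Z\perp\Omega_2$. As $\mathscr Z$ is invariant under $\Mg_0\odot\Lg_0$, it is zero.

The same argument applies with the two representations exchanged and $Q^*$ in place of $Q$. So $\pi_1$ and $\pi_2$ are quasi-equivalent on $\Mg_0\odot\Lg_0$, and $AB\mapsto A\otimes B$ extends to an isomorphism $\Mg_0\vee\Lg_0\to\Mg_0\,\overline\otimes\,\Lg_0$. Both algebras have cyclic and separating vectors, so the isomorphism is given by a unitary $W:\HH\to\HH\otimes\HH$ \cite[Thm 7.2.9]{KR}. The type I factor $W^*(\BB(\HH)\otimes1)W$ contains $\Mg_0$ and lies in $\Lg_0'=\Rg(-\infty,9)$.
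\end{proof}

\subsection{General spacetimes}\label{sect:general}

\begin{theorem}\label{thm:main}
Let $(\Af,\Sf)$ be a theory with states obeying local quasi-equivalence, and let $(S,T)$ be a regular Cauchy pair in a Cauchy surface $\Sigma_\Mb$ of $\Mb\in\Loc$. Every state in $\Sf(\Mb)$ is split for $(S,T)$ if either of the following holds.
\begin{itemize}
\item[(a)] There are a core $K$ with $\overline S\subset K\subset T$ and a cylindrical spacetime $\Nb$ over $K$ such that $\Sf(\Nb)$ contains a stable vacuum.
\item[(b)] In some $\Nb\in\Loc$, of arbitrary topology, some state $\omega_\Nb\in\Sf(\Nb)$ is split for a regular Cauchy pair $(S_0,T_0)$, and a neighbourhood $U$ of $\overline{T_0}$ in its Cauchy surface has an orientation-preserving embedding $f:U\to\Sigma_\Mb$ with $S\Subset f(S_0)$ and $f(T_0)\Subset T$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (a). The Cauchy surface of $\Nb$ embeds in $T$, by the identity on $K$ and with the cylinder mapped into a collar of $\partial K$. By Theorem~\ref{thm:vacuum}, (b) holds with $S_0=\{x<1\}$ and $T_0=\{x<9\}$.

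Now assume (b). Let $\Nb'$ and $\Mb'$ be the spacetimes $D_\Nb(U)$ and $D_\Mb(f(U))$. The restriction $\omega'$ of $\omega_\Nb$ to $\Af(\Nb')$ belongs to $\Sf(\Nb')$. Its GNS representation is a subrepresentation of the restricted GNS representation of $\omega_\Nb$. A normal unital representation maps a type I factor onto a type I factor, so $\omega'$ is split for $(S_0,T_0)$. Choose $T_1$ with $f(T_0)\Subset T_1\Subset T\cap f(U)$. Lemma~\ref{lem:deform}, applied to $\Mb'$ and $\Nb'$, gives a state $\nu^*\omega'\in\Sf(\Mb')$ that is split for $(S,T_1)$.

Let $(\HH,\pi,\Omega)$ be the GNS triple of any state in $\Sf(\Mb)$. Each nonzero vector $\pi(B)\Omega$, with $B\in\Af(\Mb)$, induces a state in $\Sf(\Mb)$ and hence one in $\Sf(\Mb')$. The cyclic representation of $\Af(\Mb')$ that it generates is therefore quasi-equivalent, on $\Af(\Mb';T_1)$, to the GNS representation of $\nu^*\omega'$. These vectors are dense in $\HH$, so the same is true of $\pi$. The resulting isomorphism of von Neumann algebras carries the intermediate type I factor to one between $\pi(\Af(\Mb;S))''$ and $\pi(\Af(\Mb;T_1))''\subset\pi(\Af(\Mb;T))''$.
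\end{proof}

Theorem 3.7 of~\cite{Few} follows from the case of (b) in which $f$ is a diffeomorphism of entire Cauchy surfaces. Part (a) gives a result with no split hypothesis at all.

\begin{corollary}\label{cor:all}
Let $(\Af,\Sf)$ obey local quasi-equivalence. Suppose that over each core there is a cylindrical spacetime $\Nb$ with a stable vacuum in $\Sf(\Nb)$. Then, for every connected $\Mb\in\Loc$, every state in $\Sf(\Mb)$ is split for every regular Cauchy pair.
\end{corollary}
\begin{proof}
Choose a smooth function $j$ with compact support in $T$ and equal to $1$ on $\overline S$, and a regular value $c\in(0,1)$. Then $K=\{j\ge c\}$ is a compact manifold with boundary, and $\overline S\subset K\subset T$. It is a proper subset of a connected Cauchy surface, so each of its components has boundary. Apply Theorem~\ref{thm:main}(a).
\end{proof}

The gap may depend on the core. A single stable vacuum over the closed ball already gives the split property, in all spacetimes, for all pairs $(S,T)$ with an embedded closed ball between $\overline S$ and $T$.

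If the Reeh--Schlieder hypothesis of \cite[Thm 3.11]{Few} also holds for a state of the theory, the states on $\Mb$ constructed there are split by Corollary~\ref{cor:all}. The standard split inclusions of \cite[\S3.3]{Few}, and the applications described there, are then available without nuclearity.

\section{Examples}\label{sect:examples}

\subsection{The massive Klein--Gordon field}

The split property of this model is known~\cite{Ver}. We treat it only to show that Definition~\ref{def:stable} can be satisfied over every core.

\begin{proposition}
On any cylindrical spacetime, the Fock ground state of the Weyl algebra of the minimally coupled Klein--Gordon field of mass $m>0$ is a stable vacuum.
\end{proposition}
\begin{proof}
The one-particle Hamiltonian $\Lambda=(m^2-\Delta_h)^{1/2}$ is at least $m$, which gives (i). Condition (ii) is the Reeh--Schlieder theorem for ultrastatic ground states~\cite{VerRS,Str}, applied to each component.

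Represent Cauchy data $(\phi,p)$, with the momentum $p$ referred to the volume form of $h$, by $(\Lambda^{1/2}\phi,\Lambda^{-1/2}p)\in L^2\oplus L^2$. The complex structure $J$ of the ground state is then a constant matrix. Let $R$ be the classical scattering map of $g_s^y$, with $g_s$ as in (iv). We use the pseudodifferential calculus on manifolds of bounded geometry (see~\cite{GOW}). The coefficients of $g_s^y$ are bounded with all derivatives, so all bounds below are uniform in $s$ and $y$.

The generator $G(t)$ of the evolution has order one. Its principal symbol has eigenvalues $i(v\xi_x/\rho\pm|\xi|_t)$, where $|\xi|_t$ is the spatial norm at time $t$, so their difference is uniformly elliptic. We apply the standard decoupling procedure \cite[Ch.~IX, \S1]{Tay}. One first diagonalizes the principal symbol. An off-diagonal term of order $-j$ is then removed by conjugating with $1+Q_j$, where $Q_j$ has order $-j-1$ and its symbol is found by dividing by the difference of the eigenvalues. Each step is local in $t$, and no correction arises before or after the perturbation. For each $k$ this gives operators $J_k(t)$ of order zero, equal to $J$ at early and late times, for which $\partial_tJ_k-[G,J_k]$ has order $-2k$.

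The evolution is bounded on every Sobolev space $H^j$ by energy estimates. Integrating in $t$ therefore shows that $[J,R]:H^{-k}\to H^k$ is uniformly bounded for every $k$. Duhamel's formula gives $\|R-1\|_{H^1\to L^2}=O(s)$. By interpolation, $\|[J,R]\|_{H^{-k}\to H^k}\to0$ as $s\to0$, uniformly in $y$.

By finite propagation speed, $R-1=C(R-1)=(R-1)C$, where $C$ multiplies $(\phi,p)$ by a cutoff function supported in an $x$-interval of fixed length. Hence
\[
[J,R]=C[J,R]+(1-C)[J,R]C.
\]
For large $k$, the maps $C:H^k\to L^2$ and $C:L^2\to H^{-k}$ have uniformly bounded Hilbert--Schmidt norms. So the antilinear part $q=\frac12J[R,J]$ of $R$ is Hilbert--Schmidt, with norm tending to zero uniformly in $y$. By Shale's theorem~\cite{Sha}, $R$ has a unitary implementer $V$, and $|\ip{\Omega}{V\Omega}|=\det(1+q^*q)^{-1/4}$. This proves (iv). It also gives an implementer for any radial perturbation, since linear interpolation of $(\rho,v)$ places it in such a family.

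Finally, for $I$ as in (iii), the range of $R^{-1}-1$ lies in the closed real subspace generated by data supported in $x^{-1}(I)$. So $R$ fixes the symplectic complement of that subspace, and $V$ commutes with the Weyl operators of the complement. By Araki's duality theorem~\cite{Ara}, these generate $\Rg(I)'$. Thus $V\in\Rg(I)$.
\end{proof}

\subsection{Hollow balls}

Corollary~\ref{cor:all} makes an assumption for each core, and one may ask whether splitting for balls already implies the general case. Recall that the \emph{splitting distance} of a bounded open set $S$ in a Minkowski time slice is the infimum of those $r$ for which $S$ and its $r$-neighbourhood form a split pair. In \cite[\S3.4]{Few} it is shown that distal splitting forces this distance to vanish for balls. It is left open there whether a hollow ball of inner radius $a$ could have splitting distance $a$. This can happen.

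\begin{proposition}
For each $n\ge2$ there is a theory with states, obeying local quasi-equivalence, whose states are split for $(S,T)$ if and only if every continuous map $\mathbb S^{n-2}\to S$ is null-homotopic in $T$. In Minkowski space, balls have splitting distance $0$, while $\{a<\|\boldsymbol x\|<b\}$ has splitting distance $a$.
\end{proposition}
\begin{proof}
Let $\Gamma(\Mb)$ be the space of inextendible unparametrized timelike geodesics of $\Mb$. It is homeomorphic to the bundle of future unit timelike vectors over any smooth spacelike Cauchy surface, and so is homotopy equivalent to that surface. A morphism $\Mb\to\Nb$ induces a continuous map $\Gamma(\Mb)\to\Gamma(\Nb)$ by extension of geodesics. This map is injective by causal convexity, and is a homeomorphism for Cauchy morphisms. Let $L(\Mb)$ be the set of continuous maps $\mathbb S^{n-2}\to\Gamma(\Mb)$.

Fix a type II$_1$ factor $\Pg$ in standard form on $\KK$, with trace vector $\xi$. For $l\in L(\Mb)$, put $\Ac_l=\BB(\KK)$ if $l$ is null-homotopic in $\Gamma(\Mb)$, and $\Ac_l=\Pg$ otherwise. Let $\Af(\Mb)$ be the spatial $C^*$-tensor product of the $\Ac_l$, acting on $\HH_\Mb=\bigotimes_{l}(\KK,\xi)$, and let $\Sf(\Mb)$ consist of the density matrix states.

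Morphisms inject the index sets and preserve null-homotopy, so $\Af$ is a functor with the timeslice property. States pull back by partial trace. No timelike geodesic meets two causally disjoint regions, so their algebras commute. The weak closure of each local algebra on $\HH_\Mb$ is a tensor product of factors, hence a factor. The GNS representation of any state in $\Sf(\Mb)$ is normal, and so is faithful on that factor. This proves local quasi-equivalence, and shows that splitting may be tested on $\HH_\Mb$.

If every map $\mathbb S^{n-2}\to S$ is null-homotopic in $T$, the copies of $\BB(\KK)$ indexed by $L(D_\Mb(S))$ generate an intermediate type I factor. Otherwise some $l\in L(D_\Mb(S))$ is not null-homotopic in $\Gamma(D_\Mb(T))$. In the $l$th tensor factor, $\Pg$ then lies in $\Af(\Mb;S)$ and $\Pg'$ commutes with $\Af(\Mb;T)$. Splitting would make $\Pg\vee\Pg'=\BB(\KK)$ isomorphic to the type II$_1$ factor $\Pg\,\overline\otimes\,\Pg'$, which is impossible.

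The $r$-neighbourhood of the hollow ball is a ball if $r>a$, and omits the origin if $r\le a$. This gives the last statement.
\end{proof}

The model is not physical: its Hilbert spaces are not separable. It shows that the axioms of~\cite{Few} alone do not allow the dependence on the topology of $(S,T)$ to be removed.

\section{Summary}

For locally covariant theories obeying local quasi-equivalence, we have derived the split property in all connected globally hyperbolic spacetimes from properties of the vacuum on spacetimes with a cylindrical end. These are a spectral gap, the Reeh--Schlieder property, and local, uniformly continuous implementation of metric perturbations. They replace the nuclearity assumption of earlier work. Splitting can be transported along embeddings of the regions concerned, regardless of the ambient topology, but it can depend on the topology of the regions themselves. We have not treated gapless vacua, and we do not know whether a stable vacuum must satisfy a nuclearity condition.

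\end{document}
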